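\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\M}{{\rm M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}

\begin{document}

\title[Direct sums of irreducible components]{Direct sums of irreducible
components of module varieties: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crawley-Boevey and Schr\"oer which
decides when a direct sum of irreducible components of module varieties is
dense in an irreducible component. It works for every finitely generated
algebra, in any characteristic, and needs only linear algebra and the
inequality for the dimension of a fibre.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ and a finitely generated associative
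$k$-algebra $A$ with unit. The algebra homomorphisms $A\to\M_d(k)$ form an
affine variety ${\rm mod}_A^d(k)$, whose orbits under conjugation by
$\GL_d(k)$ are the isomorphism classes of $d$-dimensional $A$-modules.

Given irreducible components $C_i$ of ${\rm mod}_A^{d_i}(k)$ for
$1\le i\le t$, put $d=d_1+\dots+d_t$. Write $C_1\oplus\dots\oplus C_t$ for the
set of points of ${\rm mod}_A^d(k)$ whose module is isomorphic to
$M_1\oplus\dots\oplus M_t$ for some modules $M_i$ in $C_i$. Write
$\ext^1_A(C_i,C_j)$ for the least value of $\dim\Ext^1_A(M_i,M_j)$ with $M_i$
in $C_i$ and $M_j$ in $C_j$. The following is the main result of
Crawley-Boevey and Schr\"oer \cite[Theorem 1.2]{CBS}. It extends to all
finitely generated algebras the criterion in Kac's canonical decomposition
for quivers \cite{K}.

\begin{Thm}\label{th:sum}
The closure $C=\overline{C_1\oplus\dots\oplus C_t}$ is an irreducible
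component of ${\rm mod}_A^d(k)$ precisely when $\ext^1_A(C_i,C_j)=0$ for every
pair $i\ne j$.
\end{Thm}

The hard part is that the condition is sufficient. Ext groups describe the
tangent spaces of the scheme of modules, and this scheme need not be
generically reduced, so its tangent spaces may be too large to detect a
component. In \cite{CBS} this is overcome by triangularizing deformations over
$k[[T]]$ order by order, proving a valuative criterion for openness, and
passing through varieties of extensions. Hubery \cite{Hu} gave another proof,
based on separability and jet spaces, which also applies to Grassmannians of
submodules. For Lusztig's nilpotent varieties Aizenbud and Lapid
\cite[\S3]{AL} count dimensions, but there the dimension of every component is
known beforehand.

We show that a dimension count suffices in general. At a general block
diagonal point $x$ of $C_1\oplus\dots\oplus C_t$, let $b$ be the dimension of
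the space of off-diagonal inner derivations. If the condition holds, then any
irreducible component $D\supseteq C$ satisfies
\[
\dim D\ \le\ \dim C_1+\dots+\dim C_t+b\ \le\ \dim C,
\]
and so $D=C$. The idea behind the first inequality is that the commutator of
a module structure $m$ with a block idempotent is a derivation \emph{for $m$
itself}. We cut $D$ by a linear space of codimension $b$, chosen so that near
$x$ these derivations must vanish. The intersection then consists, near $x$,
of block diagonal points. No schemes, power series or varieties of extensions
occur, and all $t$ are treated at once.

Cutting transversally to an orbit is a classical device; compare the rigidity
theorems of Weil \cite{W} and Richardson \cite{R}, and Luna's slices \cite{L}.
The semicontinuity statements in Section 2 are standard, compare
\cite[\S4]{CBS}. The second inequality above is half of a dimension formula
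noted in \cite[\S1]{CBS}, and our proof of it resembles the fibre computation
in \cite[Theorem 3.1]{AL}. Our proof of necessity is a linear algebra version
of the degeneration argument of \cite{CBS}. What appears to be new is the
proof of the first inequality, in Lemma \ref{l:upper}.

Beyond the basic properties of irreducibility and dimension, the proof quotes
one geometric fact \cite[I.8, Theorem 2]{M}: if $f:P\to Q$ is a morphism of
varieties, $P$ is irreducible and $F$ is a nonempty fibre, then
\begin{equation}\label{e:fibre}
\dim P\le\dim Q+\dim F.
\end{equation}
Modules are right modules, so matrices act on row vectors. The final section
contains remarks which are not needed for the theorem.

\section{Derivations}

Choose generators $a_1,\dots,a_N$ of $A$. Evaluation at the generators embeds
$X={\rm mod}_A^d(k)$ as a closed subset of $V=\M_d(k)^N$. Matrices multiply
elements of $V$ componentwise, and we write $[u,v]=uv-vu$.

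For $m\in X$ let $Z(m)$ be the space of \emph{derivations} for $m$, that is,
linear maps $\delta:A\to\M_d(k)$ with
$\delta(aa')=m(a)\delta(a')+\delta(a)m(a')$. Evaluation at the generators
makes it a subspace of $V$. It contains the space of \emph{inner} derivations
\[
B(m)=\{[u,m]\mid u\in\M_d(k)\}.
\]

\begin{Lem}\label{l:semi}
For a fixed subspace $W\subseteq V$, the function $m\mapsto\dim(Z(m)\cap W)$
is upper semicontinuous on $X$, and $m\mapsto\dim(B(m)+W)$ is lower
semicontinuous.
\end{Lem}

\begin{proof}
A tuple $v$ lies in $Z(m)$ if and only if the matrices
$\left(\begin{smallmatrix}m(a_l)&v_l\\0&m(a_l)\end{smallmatrix}\right)$
satisfy all relations between the $a_l$. These conditions are linear in $v$,
with coefficients polynomial in $m$. So $Z(m)\cap W$ is the kernel of a
matrix, possibly with infinitely many rows, whose entries are polynomials in
$m$. Similarly $B(m)+W$ is the image of such a matrix. In both cases the rank
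is lower semicontinuous, because having rank at least $r$ means that some
$r\times r$ minor is nonzero.
\end{proof}

Let $e_1,\dots,e_t\in\M_d(k)$ be the diagonal idempotents given by
$d=d_1+\dots+d_t$. Put
\[
V_{ij}=e_iVe_j,\qquad V_0=\bigoplus_iV_{ii},\qquad X_0=X\cap V_0.
\]
Thus $X_0$ is the set of points of $X$ which commute with all the $e_i$. It
is the product of the varieties ${\rm mod}_A^{d_i}(k)$, and
\[
Y=C_1\times\dots\times C_t
\]
is one of its irreducible components. The set $C$ is the closure of
$\GL_d(k)\cdot Y$, so it is irreducible.

Let $x\in X_0$ have diagonal blocks $x_i$, with corresponding modules $M_i$.
Since $x$ commutes with the $e_i$, both $Z(x)$ and $B(x)$ are stable under the
maps $\delta\mapsto e_i\delta e_j$. Hence they are the direct sums of the
spaces
\[
Z_{ij}(x)=Z(x)\cap V_{ij}\quad\text{and}\quad
B_{ij}(x)=B(x)\cap V_{ij}=[e_i\M_d(k)e_j,\,x].
\]
The extensions of $M_i$ by $M_j$ are given by the block matrices
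$\left(\begin{smallmatrix}x_i&\delta\\0&x_j\end{smallmatrix}\right)$ with
$\delta\in Z_{ij}(x)$, and a change of linear splitting alters $\delta$ by an
arbitrary element of $B_{ij}(x)$. This is the usual description
\begin{equation}\label{e:ext}
\Ext^1_A(M_i,M_j)\cong Z_{ij}(x)/B_{ij}(x).
\end{equation}
Here $\dim Z_{ij}(x)$ is upper semicontinuous by Lemma \ref{l:semi}, and
$\dim B_{ij}(x)$ is lower semicontinuous, being a rank. So the vanishing of
$\Ext^1_A(M_i,M_j)$ is an open condition on $x\in X_0$.

\section{Two dimension estimates}

Let $H\subseteq\M_d(k)$ be the space of matrices whose diagonal blocks are
zero. For $x\in Y$ put
\[
b(x)=\dim\,[H,x]=\sum_{i\ne j}\dim B_{ij}(x).
\]

\begin{Lem}\label{l:lower}
For every $x\in Y$ we have $\dim C\ge\dim Y+b(x)$.
\end{Lem}

\begin{proof}
Let $H'$ be the open set of $u\in H$ with $1+u$ invertible, and consider
\[
H'\times Y\longrightarrow C,\qquad (u,y)\longmapsto(1+u)\,y\,(1+u)^{-1}.
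\]
The fibre over $x$ contains $(0,x)$ and is defined by $y+uy=x+xu$. The
diagonal blocks of this equation say that $y=x$, and the others then say that
$[u,x]=0$. So the fibre has dimension $\dim H-b(x)$. Now apply
(\ref{e:fibre}).
\end{proof}

\begin{Lem}\label{l:upper}
Suppose that $x\in Y$ lies on no other irreducible component of $X_0$, and
that $Z_{ij}(x)=B_{ij}(x)$ for all $i\ne j$. Then every irreducible component
$D$ of $X$ through $x$ has $\dim D\le\dim Y+b(x)$.
\end{Lem}

\begin{proof}
For $i\ne j$ choose a vector space complement $W_{ij}$ to
$Z_{ij}(x)=B_{ij}(x)$ in $V_{ij}$, and let $W=\bigoplus_{i\ne j}W_{ij}$. Then
\[
Z(x)\cap W=0,\qquad \dim V/(V_0\oplus W)=b(x),\qquad
[e_i,V_0\oplus W]\subseteq W.
\]
The inclusion holds because $[e_i,-]$ kills $V_0$ and acts by a scalar on each
block of $V$.

Let $U$ be the set of $m\in D$ which satisfy $Z(m)\cap W=0$ and lie on no
irreducible component of $X_0$ other than $Y$. It contains $x$, and it is open
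in $D$ by Lemma \ref{l:semi}. Let $F$ be the fibre over $0$ of the projection
\[
U\longrightarrow V/(V_0\oplus W).
\]
Then $x\in F$. If $m\in F$, then $[e_i,m]$ lies in $W$, and it is an inner
derivation for $m$. Hence
\[
[e_i,m]\in Z(m)\cap W=0\qquad(1\le i\le t).
\]
Thus $m\in X_0$, and so $m\in Y$ by the definition of $U$. Therefore
$F\subseteq Y$, and (\ref{e:fibre}) gives $\dim D=\dim U\le b(x)+\dim Y$.
\end{proof}

\section{Proof of Theorem \ref{th:sum}}

Suppose first that $C$ is an irreducible component of $X$. Let $\Omega$ be the
set of $m\in C$ which lie on no other component of $X$, and at which
$\dim B(m)$ takes its largest value on $C$. It is nonempty, open in $X$ and
$\GL_d(k)$-stable, so it contains a point $x\in Y$.

Let $i\ne j$ and $\delta\in Z_{ij}(x)$. The product of any two values of
$\delta$ is zero, so the line $\{x+s\delta\mid s\in k\}$ lies in $X$. By Lemma
\ref{l:semi} the conditions
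\[
m\in\Omega,\qquad \dim(B(m)+k\delta)\ge\dim(B(x)+k\delta)
\]
are open in $m$. They hold at $x$, so they hold at some $m=x+s\delta$ with
$s\ne0$. But then $\delta=s^{-1}[e_i,m]\in B(m)$, whence
\[
\dim B(x)=\dim B(m)\ge\dim(B(x)+k\delta).
\]
So $\delta\in B(x)$. Thus $Z_{ij}(x)=B_{ij}(x)$, and $\ext^1_A(C_i,C_j)=0$ by
(\ref{e:ext}).

Conversely, suppose that $\ext^1_A(C_i,C_j)=0$ for all $i\ne j$. For each such
pair, the condition $Z_{ij}(x)=B_{ij}(x)$ defines a nonempty open subset of
$Y$. So does the condition that $x$ lies on no other component of $X_0$. As
$Y$ is irreducible, some $x\in Y$ satisfies all of them. If $D$ is an
irreducible component of $X$ containing $C$, then Lemmas \ref{l:upper} and
\ref{l:lower} give
\[
\dim D\le\dim Y+b(x)\le\dim C.
\]
Hence $C=D$. \qed

\section{Remarks and examples}

\subsection{}
The bound in Lemma \ref{l:upper} can be smaller than the dimension of $Z(x)$,
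the tangent space of the scheme of modules. Let $A=k[T]/(T^2)$, let $C_1$ be
the variety of $2\times2$ matrices of square zero, and let $C_2$ be the point
${\rm mod}_A^1(k)$. A general $x\in Y$ gives the module $A\oplus k$, and
$\dim Z(x)=5$. But $\dim Y=2$ and $b(x)=2$, so the lemma gives the correct
dimension $4$. The excess lies in the diagonal blocks, where our argument uses
$\dim Y$ and no tangent space.

\subsection{}
The proof also gives the version of the theorem for dimension vectors. Here
one fixes orthogonal idempotents $\epsilon_p\in A$ with sum $1$, and $X$
consists of the homomorphisms sending each $\epsilon_p$ to a prescribed
diagonal matrix $E_p$. In the group, and in the definitions of $B(m)$ and $H$,
allow only matrices which commute with the $E_p$; the $e_i$ are among them. In
$Z(m)$ allow only derivations which vanish on the $\epsilon_p$. Formula
(\ref{e:ext}) still holds, since every extension has a linear splitting which
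respects the $\epsilon_p$. The rest is unchanged.

\subsection{}
Deformation theory enters \cite{CBS} through its Theorem 1.3(iii), which we
have bypassed. A variant of our argument proves that statement too. It needs
one more standard fact: a morphism of smooth varieties whose differential is
surjective at a point is open near that point
\cite[III, Proposition 10.4 and Exercise 9.1]{Ha}.

Let $t=2$, and write $v_{ij}$ for the blocks of $v\in V$. Let $S$ be an open
subset of $X_0$ on which $\Ext^1_A(M_2,M_1)=0$. The statement is that the
conjugates of the points $x\in X$ with $x_{21}=0$ and $(x_{11},x_{22})\in S$
form an open subset $\mathcal E(S)$ of $X$.

Fix such an $x$, and let $W$ be a complement in $V_{21}$ to the space of inner
derivations $ux_{11}-x_{22}u$. For any $m\in X$, induction on $r$ gives
\[
m_{21}(a_{l_1}\cdots a_{l_r})=\sum_{p=1}^r
m_{22}(a_{l_1})\cdots m_{22}(a_{l_{p-1}})\;v_{l_p}\;
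m_{11}(a_{l_{p+1}}\cdots a_{l_r}),
\]
where $v_l=m_{21}(a_l)$. Treating the $v_l$ as unknowns, we obtain from the
relations of $A$ a homogeneous linear system for $v\in V_{21}$. Its
coefficients are polynomial in $m$, and $v=m_{21}$ is a solution. For $m=x$
the solutions are the derivations $A\to{\rm Hom}_k(M_2,M_1)$, all of which are
inner. So there is no nonzero solution in $W$, either for $m=x$ or for $m$
near $x$.

It follows that $x$ has an open neighbourhood $\Sigma$ in the vector space
$\{v\in V\mid v_{21}\in W\}$ such that $m_{21}=0$ for all $m\in\Sigma\cap X$.
After shrinking $\Sigma$, these points also have $(m_{11},m_{22})\in S$. The
conjugation map $\GL_d(k)\times\Sigma\to V$ has differential
$(u,v)\mapsto[u,x]+v$ at $(1,x)$, which is surjective by the choice of $W$.
Its image therefore contains a neighbourhood of $x$ in $V$. The intersection
of this neighbourhood with $X$ lies in $\mathcal E(S)$, so $\mathcal E(S)$ is
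open.

\end{document}
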